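# Dislocations versus the non-perturbative match of the ultraviolet renormalon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The starting point of this paper is the proposal that center vortices of lattice SU(2) gluodynamics are a non-perturbative match of the ultraviolet renormalon. The proposal requires the fraction of vortex plaquettes to vanish as $(a\Lambda)^2$ when the lattice spacing $a$ tends to zero. We prove that it does not. For the Wilson action, at the global maximum of either the direct or the indirect maximal center gauge, the fraction exceeds $(a\Lambda)^{1.988}$ at weak coupling, uniformly in the volume. The excess is forced by an explicit dislocation. We also derive a bound that holds for every center-covariant projection. It shows that no such projection gives the renormalon power independently of the lattice action.

## 1. Introduction

Center vortices of the SU(2) theory, or branes, display two scales at once. According to the measurements [1], the excess action on a vortex plaquette and the probability $\theta$ that a plaquette belongs to a vortex behave as
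$$
\Delta S\approx0.54,\qquad \theta\approx{\rm const}\cdot(a\Lambda)^2. \tag{1}
$$
In terms of the bare coupling $\beta=4/g^2$,
$$
(a\Lambda)^2=\exp\Big(-\frac{6\pi^2}{11}\beta+O(\ln\beta)\Big),\qquad \frac{6\pi^2}{11}=5.3834\ldots \tag{2}
$$

Zakharov [2] observed that (1) gives a term $\Lambda^2/a^2$ in the gluon condensate and a linear term in the heavy quark potential at short distances. These are the powers associated with the ultraviolet renormalon. He identified the branes with its non-perturbative counterpart and concluded that (1) could be the true behavior as $a\to0$.

The evidence on this question has been numerical or qualitative. Scaling of the vortex density was reported in [3, 4] for maximal center gauges, while it was not found in the Laplacian gauge [5]. The duality between quadratic corrections and long perturbative series was developed in [6]. An SU(3) analysis of the plaquette through order 35 shows no dimension-two term [7], but it does not address the vortices. It has also been argued that the exact maximum of the direct gauge may lose the vortices in the continuum limit [8]. We know of no earlier proof of a bound on the scaling exponent of $\theta$.

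Here we decide the question for the total vortex area. Let $Z_p=-1$ mark the vortex plaquettes and define, with an average over $p$,
$$
\theta=\langle 1_{Z_p=-1}\rangle,\qquad P_{vort}=\big\langle(1-\tfrac12{\rm Tr}\,U_p)\,1_{Z_p=-1}\big\rangle .
$$

**Theorem 1.** *Consider the Wilson action on a periodic $L^4$ lattice. Fix the direct or the indirect maximal center gauge by global maximization, resolving ties in any way. There exist $\beta_0$ and $L_0$ such that, for all $\beta\ge\beta_0$ and $L\ge L_0$,*
$$
\theta\ge e^{-5.35\beta},\qquad P_{vort}\ge e^{-5.35\beta}. \tag{3}
$$
*In particular, $\theta/(a\Lambda)^2\to\infty$.*

The indirect gauge is the one used in [1].

The strategy is borrowed from the study of dislocations in the topological susceptibility [9]. One looks for a defect of the size of the cutoff whose action lies below the coefficient in (2). The new difficulty is that a vortex is defined by an optimization over the whole lattice, and the optimum might rearrange itself so as to erase the defect.

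In Sect. 2 we obtain a bound independent of the gauge fixing. In Sect. 3 we construct the dislocation. In Sect. 4 we show that the global optimization cannot erase it. Sect. 5 returns to the power corrections.

## 2. Center projection at weak coupling

### 2.1 Definitions

We write SU(2) matrices as unit quaternions, so that ${\rm Re}\,U=\frac12{\rm Tr}\,U$. The weight is $e^{-\beta S}$ with
$$S=\sum_p f({\rm Re}\,U_p).$$
Here $f$ is continuous, positive on $[-1,1)$, and $f(t)=1-t+o(1-t)$ near $t=1$. The Wilson action is $f=1-t$.

Let $U^\Omega_{xy}=\bar\Omega_xU_{xy}\Omega_y$. Both gauges start by minimizing the energy of a spin field $n_x\in S^m$,
$$
E(U,n)=\sum_{l=(xy)}e(t_l),\qquad t_l=|n_x-U_{xy}\circ n_y|^2 . \tag{4}
$$

* **Direct gauge, $m=3$.** Here $n=\Omega$, $U\circ n=Un$ and $e(t)=t-t^2/4$. Thus $e(t_l)=1-({\rm Re}\,U_l^\Omega)^2$.
* **Indirect gauge, $m=2$.** Here $n=\Omega\,\mathbf k\,\bar\Omega$ for a fixed imaginary unit $\mathbf k$, $U\circ n=Un\bar U$ and $e(t)=t$. This is the maximal Abelian gauge. One then takes the phase $\gamma_l$ of the $(1,\mathbf k)$ component of $U_l^\Omega$ and minimizes $\sum_l\sin^2\gamma_l$ over the residual U(1).

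In both cases $Z_l={\rm sign\,Re}\,U_l^\Omega$ and $Z_p=\prod_{l\in p}Z_l$. If a cube contains no vortex plaquette, the signs of $\Omega_x$ can be chosen so that ${\rm Re}\,U_l^\Omega\ge0$ on all its links. We always make this choice.

The lattice exterior derivative is $d$, its adjoint is $d^*$, and $\Delta=dd^*+d^*d\ge0$. Norms without a subscript are $\ell^2$ norms. The symbol $B_r$ denotes a cube of half-side $r$.

### 2.2 Weight of a local fluctuation

We need two elementary facts.

**(a)** Fix a cube and $\eta>0$. For large $\beta$, uniformly in large $L$, with probability at least $1/2$ all links of the cube lie within $\eta$ of $1$ in some gauge.

Indeed, positivity of the entropy relative to the Haar measure gives $\beta\langle S\rangle\le-\ln\int e^{-\beta S}dU$. Restricting the integral to links near $1$ shows that $\langle f\rangle\to0$ uniformly in $L$. Each plaquette therefore tends to $1$ in probability, and an axial gauge in the cube gives (a).

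**(b)** Condition on all links outside a finite set. The density of the remaining links relative to the normalized Haar measure is at least $e^{-\beta S_{loc}}$, where $S_{loc}$ is the action of the plaquettes containing them. This holds because the normalizing integral is at most one.

### 2.3 A bound for an arbitrary projection

Call a projection *center-covariant* if $U_l\to-U_l$ reverses $Z_p$ on the plaquettes containing $l$. For a randomized algorithm we require this in distribution. This is the vortex-finding property of [10], applied to thin vortices. It holds whenever the gauge, including the Gribov copy, is selected from the adjoint links alone.

**Theorem 2.** *For any center-covariant projection, uniformly in large $L$,*
$$
\theta\ge e^{-6f(0)\beta-o(\beta)}=(a\Lambda)^{22f(0)/\pi^2+o(1)}. \tag{5}
$$

*Proof.* Fix a link $l$ of the plaquette $p$. By (a), with probability at least $1/2$ its six staples $\Sigma_i$ are within $\eta$ of each other. Condition on all links except $l$ and consider the set $|{\rm Re}(U_l\Sigma_1)|<\eta$. It has Haar measure of order $\eta$ and is invariant under $U_l\to-U_l$. Hence $Z_p=-1$ on half of it. By (b), the density there is at least $\exp(-6\beta\max_{|t|\le2\eta}f)$. Let $\beta\to\infty$ and then $\eta\to0$. ∎

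For the Wilson action the exponent in (5) is $2.229$, which is compatible with (1). Covariance alone cannot give more. To see this, define $Z$ by minimizing $S(ZU)$. If $Z$ has a vortex, it has at least six vortex plaquettes, so $2S(U)\ge S(U)+S(ZU)\ge12$. At fixed $L$ this projection saturates (5).

To get from the action $6$ to below $5.3834$, we must therefore use the gauge condition.

## 3. Anatomy of the dislocation

From now on the action is Wilson's. This section establishes the following.

**Proposition 1.** *There exist a finitely supported real link field $\alpha$ on $\mathbb Z^4$ and a link $l_0$ with these properties. For any imaginary unit $q$, put $U_l=e^{q\alpha_l}$. Then:*

1. *$\cos\alpha_l$ is negative on $l_0$ and positive elsewhere.*
2. *$S(U)<5.349$.*
3. *Let $\|\nabla n\|<\infty$ and $n\to n_\infty$ at infinity, with $n_\infty\perp q$ if $m=2$. Then $E(U,n)\ge E(U,n_\infty)$. Equality requires $n=n_\infty$, up to local signs if $m=3$.*

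### 3.1 The current

A constant spin is stationary when $j=\frac12\sin2\alpha$ is conserved. A link with $\alpha=\pi/2$ carries no current. We surround such a link by a conserved current that lowers the action of its six plaquettes.

Let $G=\Delta^{-1}\delta_0$. The only Green function values that we import are [11]
$$
G_0=G(0)=0.1549334,\qquad G_{11}=G(e_1+e_2)=0.0127147 .
$$
The equation for $G$ then gives
$$G_1=G(e_1)=G_0-\tfrac18,\qquad G(2e_1)=8G_1-G_0-6G_{11}=0.0082455.$$
Put $b=G_1/G_0=0.193202$ and $l_0=(0,e_1)$, and define
$$
\varphi=G/G_0-\delta_0,\qquad H=\Delta^{-1}\varphi,\qquad \omega=d(He_1),\qquad j=d^*\omega . \tag{6}
$$
Only differences of $H$ enter. They are given by absolutely convergent Fourier integrals and vanish at infinity. The current $j$ is the transverse projection of $\varphi e_1$.

With $h(x)=H(x)-H(x+e_1)$ and $\nu\ne1$, the components are
$$
\begin{aligned}
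\omega_{1\nu}(x)&=H(x)-H(x+e_\nu),\\
j_1(x)&=\varphi(x)-h(x)+h(x-e_1),\\
j_\nu(x)&=\omega_{1\nu}(x-e_1)-\omega_{1\nu}(x).
\end{aligned}\tag{7}
$$

### 3.2 Pointwise bounds

We show that
$$
\sup|\omega|<0.061,\qquad \sup|j|<0.147. \tag{8}
$$

First, $1/(|x|^2+2)$ is superharmonic. With $s=|x|^2+2$, convexity in the $x_i^2$ bounds its sum over the neighbors of $x$ by
$$\frac6{s+1}+\frac{2(s+1)}{(s+1)^2-4|x|^2}.$$
This is at most $8/s$, because $(s-2)(s+4)\le(s+1)^2$. Comparing with $G$ at $e_1+e_2$ and $2e_1$ and using the maximum principle, we get
$$
G(x)\le\frac{4G_{11}}{|x|^2+2},\qquad |x|^2\ge2. \tag{9}
$$

Next we use the heat kernel $p_t(x)=\prod_ie^{-2t}I_{x_i}(2t)$, which decreases in each $|x_i|$. For $x=(k,y)$ with $k\ge0$ and $y\in\mathbb Z^3$,
$$
h(x)=u(x)-[G(x)-G(x+e_1)]\le u(x),\qquad u(x)=\frac1{G_0}\int_0^\infty t\,[p_t(x)-p_t(x+e_1)]\,dt .
$$
The function $u$ is non-negative and decreases in each $|y_i|$. The Bessel recurrence gives
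$$
u(k-1,y)+u(k,y)=kG(k,y)/G_0 . \tag{10}
$$
Also, $u$ is the difference of a hypercubic-symmetric function with Laplacian $G/G_0$. That equation at the origin gives $u(0,0)=1/8$. At $e_1$, together with (10), it gives $u(0,e_2)=1/24$. Now (9) and (10) yield
$$
u(1,0)=0.06820,\quad u(1,e_2)=0.04040,\quad u(2,0)=0.03824,\quad u(3,0)<0.052,
$$
$$
u(k,0)\le\frac{4G_{11}}{G_0}\,\frac{k+1}{(k+1)^2+2}<0.0608\qquad(k\ge4).
$$
At the two points where $u$ exceeds $0.0608$ we have $h(0)=0$ and $h(e_1)=0.04651$. Thus $h\le0.0608$ for $x_1\ge0$.

On the same half-space $h\ge0$. Indeed, $h$ is odd under reflection in $x_1=-1/2$ and vanishes at the origin and at infinity. At every other point of the half-space, $\Delta h(x)=\varphi(x)-\varphi(x+e_1)\ge0$. A negative minimum is therefore impossible.

By hypercubic symmetry and (7), both $|\omega|$ and $|j_\nu|$ are at most $0.0608$. For $|x|^2\ge2$ we have $0\le\varphi\le0.0821$. The difference $h(x)-h(x-e_1)$ lies in $[-0.0608,0.0608]$ if $x_1\ne0$ and in $[0,0.1216]$ if $x_1=0$. Hence $|j_1|<0.143$ at these points.

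The remaining values of $j_1$ appear in the table below, which completes the proof of (8). We also list the transverse projection $T=d^*d(Ge_1)$ of the indicator $\delta$ of $l_0$.

| links | number | $j$ | $T$ |
|---|---|---|---|
| $l_0$ | 1 | $0$ | $3/4$ |
| collinear neighbors | 2 | $0.14669$ | $0.10331$ |
| parallel links of the staples | 6 | $0.14431$ | $-0.03444$ |
| transverse links of the staples | 12 | $\mp0.02445$ | $\pm0.10778$ |

Since $\|T\|^2=T_{l_0}=3/4$, the norm of $T$ on all other links is below $0.1402$.

### 3.3 Integral bounds

Let $\lambda=\sum_\mu\lambda_\mu$ be the symbol of $\Delta$, and let $\int_B$ denote the average over the Brillouin zone. We use the known bound $\sqrt x\,e^{-x}I_0(x)<0.4689$ [12].

The function $r(t)=p_t(0)-e^{-8t}$ then satisfies $0\le r\le c/t^2$ with $c=0.0121$, and $\int r\,dt=G_1$. Write $\sqrt t\le\sqrt{t_0}+(\sqrt t-\sqrt{t_0})_+$ with $t_0=c/G_1$. This gives
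$$
\int_B\lambda^{-3/2}=8^{-3/2}+\frac2{\sqrt\pi}\int_0^\infty\!\sqrt t\,r(t)\,dt\le8^{-3/2}+4\sqrt{cG_1/\pi}<0.0872. \tag{11}
$$
For functions $s$ vanishing at infinity, the Hausdorff–Young and Hölder inequalities now give
$$
\|s\|_6^2\le0.0872^{2/3}\|\nabla s\|^2\le0.197\,\|\nabla s\|^2. \tag{12}
$$

Put $X=1/(G_0\lambda)$, so that $\hat\varphi=X-1$. We have $X>0.4$, $\int_BX=1$ and $\int_BX^{-1}=8G_0$. By (11), $\int_BX^{3/2}<1.43$. The Cauchy–Schwarz inequality with weight $X$ gives
$$\int_B(1-X)_+=\tfrac12\int_B|X-1|\le\tfrac12\sqrt{8G_0-1}<0.245.$$
For $X>0.4$,
$$|X-1|^{3/2}\le X^{3/2}-1+(\tfrac32+\sqrt{0.6})(1-X)_+ ,$$
and so $\int_B|X-1|^{3/2}<0.99$.

Finally, $|\hat j|^2=(1-\lambda_1/\lambda)(X-1)^2$. Apply the Hausdorff–Young and Minkowski inequalities, then average over the four axes using the concavity of $x^{3/4}$. The result is
$$
\sum_\mu\|j_\mu\|_3^2\le\Big(\int_B|\hat j|^{3/2}\Big)^{4/3}<\frac34 . \tag{13}
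$$

### 3.4 The action

Consider first
$$\alpha=\tfrac\pi2\delta+j+w,\qquad w=\tfrac12\arcsin2j-j.$$
By (8), $|w|\le0.695|j|^3$, and the derivative of $w$ with respect to $j$ is at most $0.0463$. The signs of $w$ and $j$ agree.

On the six plaquettes containing $l_0$, oriented along it, $dj=-b$ and $d(j+w)=-b'$ with $b'\ge b$. From (6), $\Delta j=T/G_0-d^*d\delta$. Hence
$$\|dj\|^2=\|\nabla j\|^2=6b,\qquad (dj,dw)=(T,w)/G_0+6(b'-b).$$
Using $1-\cos x\le x^2/2$ on all the other plaquettes, we obtain
$$
\begin{aligned}
S&\le6-6\sin b'-3b'^2+\tfrac12\|d(j+w)\|^2\\
&\le\big[6-6\sin b-3b^2+3b\big]+(T,w)/G_0+\tfrac12\|dw\|^2 .
\end{aligned}\tag{14}
$$
The second step uses that $6x-6\sin x-3x^2$ decreases for $x>0$.

The bracket is below $5.31562$. The last term is at most $3b\,(0.0463)^2<0.00125$. By (8) and (13),
$$\|w\|\le0.695\,(0.147)^{3/2}(3/4)^{3/4}<0.0316.$$
The eighteen staple links contribute negatively to $(T,w)$, so
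$$
(T,w)/G_0\le(2\cdot0.1034\cdot0.00221+0.1402\cdot0.0316)/G_0<0.0316 .
$$
Altogether $S<5.3485$.

To obtain finite support, multiply $\hat H$ by $[1-(1-\lambda/16)^M]^2$, which turns it into a polynomial in $\lambda$. As $M\to\infty$, dominated convergence shows that $\omega$ converges uniformly, $j$ converges in $\ell^3$, and $\nabla j$ converges in $\ell^2$.

Take $M$ large, and add a small multiple of $\delta_0$ to $H$ so that $j_{l_0}$ is slightly negative. Set
$$\alpha_{l_0}=\tfrac\pi2-\tfrac12\arcsin2j_{l_0},\qquad \alpha_l=\tfrac12\arcsin2j_l\quad(l\ne l_0).$$
The strict inequalities (8), (13) and $S<5.349$ survive, and $\sin2\alpha=2d^*\omega$ holds exactly. This proves properties 1 and 2.

### 3.5 Stability of the gauge

Let $m=2$. Write $n=(z,s)$, where $s$ is the component along $q$ and $z\in\mathbb C$ is the transverse part. Since $|z|^2+s^2=1$, we have the identity
$$
E(U,n)=\sum_l(2-2\cos2\alpha_l)+Q(z)+\|\nabla s\|^2-\sum_l(1-\cos2\alpha_l)(s_x^2+s_y^2), \tag{15}
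$$
$$
Q(z)=\sum_l\cos2\alpha_l\,|\nabla_lz|^2+4(\omega,dY),\qquad Y_{xy}={\rm Im}(\bar z_xz_y).
$$
The first sum in (15) is the energy of a constant spin orthogonal to $q$.

Off $l_0$ we have $\cos2\alpha>0.955$. On $l_0$ we use
$$|\nabla_{l_0}z|^2\le2(G_0-G_1)\|\nabla z\|^2=\tfrac14\|\nabla z\|^2.$$

On a $(1\nu)$ plaquette, let $v_1$ and $v_\nu$ be the averages of $\nabla z$ over the two pairs of parallel sides. Then
$$|dY|=2|{\rm Im}(\bar v_1v_\nu)|\le|v_1|^2/\sqrt3+\sqrt3\,|v_\nu|^2.$$
A link in direction 1 belongs to six such plaquettes, and any other link belongs to two. The sum of $|dY|$ over these plaquettes is thus at most $\sqrt3\|\nabla z\|^2$. Since $\omega$ vanishes on all other plaquettes,
$$
Q(z)\ge\big(0.955-\tfrac14\cdot1.955-4\sqrt3\cdot0.061\big)\|\nabla z\|^2\ge0.04\,\|\nabla z\|^2. \tag{16}
$$

If $n_\infty\perp q$, then $s$ vanishes at infinity. The link $l_0$ contributes at most $2(G_0+G_1)\|\nabla s\|^2\le0.37\|\nabla s\|^2$ to the last sum in (15). Elsewhere $1-\cos2\alpha\le2.05j^2$. By (12) and (13), these links contribute at most
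$$4.1\sum_\mu\|j_\mu\|_3^2\,\|s\|_6^2\le0.61\,\|\nabla s\|^2.$$
As $0.37+0.61<1$, property 3 follows for $m=2$.

For $m=3$, the energy is one eighth of the sum of (15) over the three columns of the rotation matrix of $\Omega$. The squares $s^2$ of the three columns add up to one, so the last term becomes a constant. Property 3 follows from (16). ∎

## 4. Dislocations in the vacuum

### 4.1 Forcing a vortex

Proposition 1 concerns spins that settle to a constant. In the vacuum the exterior links decide what the spins do. They could supply a hedgehog that follows the dislocation, or rotate $n$ toward $q$. We will remove both possibilities by adding a weak, slowly varying field.

**Proposition 2.** *For either gauge there is an integer $R$ with the following property. Let $L\ge4R$. Fix the links not in $B_R$ arbitrarily, except that those in $B_{R+1}$ lie within $R^{-5}$ of $1$. Then there is a configuration in $B_R$ such that every configuration within $R^{-5}$ of it, link by link,*

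1. *has action below $5.3495$ in $B_{R+1}$;*
2. *has a vortex plaquette in $B_R$ for every globally optimal gauge copy.*

Suppose this is false, and fix for each $R$ a lattice and an exterior for which it fails. We derive a contradiction as $R\to\infty$, passing to subsequences when needed.

Let $A$ be an su(2)-valued $C^1$ one-form supported in $[-1/3,1/3]^4$, with $\|A\|_{C^1}<\epsilon$. Inside $B_R$ put
$$
U^A_{x,\mu}=\exp\big(A_\mu(x/R)/R\big),\qquad U_l=U^A_l\,e^{q\alpha_{l-\xi}},\qquad \xi\in B_{R/4}. \tag{17}
$$
The action of $U$, and of every configuration within $R^{-5}$ of it, is at most $5.349+C\epsilon^2+O(1/R)$. Fix $\epsilon$ so small that condition 1 holds for large $R$.

Then condition 2 must fail. For every choice of $A,\xi,q$ there is a configuration $U'$ within $R^{-5}$ of $U$ that has an optimal copy without vortices in $B_R$. Denote its spin field by $n_R$.

### 4.2 An energy inequality

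Sects. 4.2 and 4.4 adapt to the lattice the regularity method for harmonic maps of [13]. For concentric cubes $B_r\subset B_{2r}$ inside $B_R$ and any constant vector $c$, we claim
$$
\sum_{B_r}|\nabla n_R|^2\le\frac C{r^2}\sum_{B_{2r}}|n_R-c|^2+C\kappa(2r),\qquad \kappa(r)=\sum_{B_r}|U'_l-1|^2. \tag{18}
$$

Take $r\le r_1<r_2\le2r$. Let $\zeta$ be a cutoff equal to one on $B_{r_1}$ and zero on the boundary of $B_{r_2}$, and put $v=n_R-\zeta(n_R-c)$.

To return $v$ to the sphere, use $\pi_y(v)=(v-y)/|v-y|$ with $|y|<1/2$. It satisfies
$$|\pi_yv-\pi_yv'|\le2|v-v'|/|v-y|.$$
Since $m+1\ge3$, the average of $|v-y|^{-2}$ over $y$ is bounded. On $S^m$ the maps $\pi_y$ are uniformly bi-Lipschitz. Hence for some $y$ the spin field $(\pi_y|_{S^m})^{-1}\pi_yv$ has Dirichlet sum in $B_{r_2}$ at most $C$ times that of $v$. It coincides with $n_R$ where $\zeta=0$.

Always $e(t)\le t$. For $n_R$ we also have $e(t)\ge t/2$; when $m=3$ this is where the absence of vortices is used. Writing $\mathcal E(r)=\sum_{B_r}|\nabla n_R|^2$, minimality gives
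$$
\mathcal E(r_1)\le C[\mathcal E(r_2)-\mathcal E(r_1)]+\frac C{(r_2-r_1)^2}\sum_{B_{2r}}|n_R-c|^2+C\kappa(2r).
$$
For $r_2-r_1<4$ this holds trivially. Adding $C\mathcal E(r_1)$ to both sides makes the coefficient of $\mathcal E(r_2)$ equal to $C/(C+1)<1$. The standard iteration over geometrically converging radii [14] then gives (18).

Taking $c=0$, we see that $n_R$ belongs to the class
$$\mathcal N_R=\Big\{n:\ \sum_{B_{R/2}}|\nabla n|^2\le C_0R^2\Big\}$$
of spin fields on the whole lattice. The constant $C_0$ does not depend on $A,\xi,q$.

### 4.3 Choice of the soft field

Define
$$
W_R(A)=R^{-2}\Big[\min_{\mathcal N_R}E(U^A,\cdot)-\min_{\mathcal N_R}E(U^0,\cdot)\Big],
$$
where the energies include the exterior. Let $A\cdot n$ be the infinitesimal action, equal to $An$ for $m=3$ and $[A,n]$ for $m=2$. Uniformly on $\mathcal N_R$,
$$
E(U^A,n)-E(U^0,n)=\sum_{x,\mu}\Big[\frac2R\langle\nabla_\mu n,A_\mu\cdot n\rangle+\frac{|A_\mu\cdot n|^2}{R^2}\Big]+O(R). \tag{19}
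$$

The functions $W_R$ are uniformly Lipschitz, so a subsequence converges pointwise to a function $W$. By (19), $W(A)-4\int|A|^2$ is concave. Mazur's theorem [15] states that a continuous concave function on an open convex subset of a separable Banach space is Gateaux differentiable on a dense set.

We choose a point $A$ of differentiability at which the field strengths $F_{12}(0)$ and $F_{34}(0)$ are linearly independent. As in statistical mechanics, differentiability in a source will make the conjugate observable unique.

Consider any sequence in $\mathcal N_R$ that minimizes $E(U^A,\cdot)$ there up to $o(R^2)$. After rescaling and interpolation, a subsequence converges to a sphere-valued map $N$, weakly in $H^1$ and strongly in $L^2$. With $D_\mu N=\partial_\mu N+A_\mu\cdot N$, Eq. (19) gives
$$
W(A+A')\le W(A)+2\int\langle D_\mu N,A'_\mu\cdot N\rangle+4\int|A'|^2 .
$$
Define the current $J_\mu$ by $\langle J_\mu,A'\rangle=\langle D_\mu N,A'\cdot N\rangle$. The inequality identifies $2J$ with the derivative of $W$. Therefore *$J$ is the same for all such limits $N$* on $(-1/3,1/3)^4$.

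For $m=3$ we have $|J_\mu|=|D_\mu N|$. For $m=2$ we have $J_\mu=2N\times D_\mu N$, so $|J_\mu|=2|D_\mu N|$ and $J_\mu\perp N$. The current cannot vanish in a neighborhood of the origin, since $DN=0$ would imply $F_{12}\cdot N=F_{34}\cdot N=0$ there.

Choose an $L^2$ Lebesgue point $x_0$ of $J$ near the origin with some $J_\mu(x_0)\ne0$. In (17) take
$$\xi=[Rx_0],\qquad q=J_\mu(x_0)/|J_\mu(x_0)|.$$

The energies $E(U',n)$ and $E(U^A,n)$ differ by $O(1)$, uniformly in $n$. Thus $n_R$ is itself a sequence of the kind just considered. Let $N$ be its limit, and let ${\rm av}_\rho$ be the average over the cube of half-side $\rho$ at $x_0$. By the Poincaré inequality and the Lebesgue property, as $\rho\to0$,
$$
{\rm av}_\rho|N-{\rm av}_\rho N|^2=O(\rho^2),\qquad {\rm av}_\rho\langle q,N\rangle\to0\quad\text{if }m=2. \tag{20}
$$

### 4.4 Descent to the lattice scale

Center all cubes at $\xi$. Let $c_r$ be the mean of $n_R$ on $B_r$ and let $\Phi(r)$ be the mean of $|n_R-c_r|^2$ there. We claim that there are $\tau,\eta>0$ such that
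$$
\Phi(\tau r)\le\tau^{3/2}\Phi(r)+C\kappa(r)/r^2\qquad\text{if } r>1/\eta,\ \ \Phi(r)\le\eta. \tag{21}
$$

If $\kappa(r)>\eta r^2\Phi(r)$, this follows from $\Phi(\tau r)\le C\tau^{-4}\Phi(r)$. It is therefore enough to prove $\Phi(\tau r)\le\tau^{3/2}\Phi(r)$ eventually along any sequence with
$$r\to\infty,\qquad\Phi\to0,\qquad\kappa/(r^2\Phi)\to0.$$

By (18), the rescaled fields $(n_R-c_r)/\sqrt\Phi$ are bounded in $H^1$ on the half-size cube. A subsequence converges in $L^2$ to a function $v$. Stationarity of (4) at a site $x$ gives
$$\sum_{y\sim x}(U'_{xy}\circ n_y-n_x)=O\Big(\sum_{y\sim x}t_{xy}\Big).$$
Multiply by a smooth test function $\psi(x/r)$ and sum over $x$. When the two orientations of a link are combined, the terms containing $U'-1$ are bounded by
$$C|U'-1|\,\big(r^{-1}+|\nabla n_R|+|U'-1|\big).$$
Using (18) and dividing by $r^2\sqrt\Phi$, we find
$$
\Big|\int v\,\Delta\psi\Big|\le C\limsup\Big(\sqrt\Phi+\frac{\sqrt\kappa}{r\sqrt\Phi}+\frac\kappa{r^2\sqrt\Phi}\Big)=0 .
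$$
So $v$ is harmonic, and its mean square oscillation on the cube of half-side $\tau$ is at most $C\tau^2$. For small $\tau$ this is less than $\tau^{3/2}$, which proves (21).

In our case $\kappa(r)\le C(1+r^4/R^2)$. By (20) we can start at $r=\rho R$, with $\rho$ small and $\Phi(\rho R)\le C\rho^2$. Iterating (21) at $r_k=\tau^k\rho R$ gives
$$\Phi(r_k)\le C(\rho^2\tau^{3k/2}+r_k^{-2}).$$
This stays below $\eta$ down to a radius independent of $R$. Hence, for $1\le r\le r'\le\rho R$,
$$
\Phi(r)\le C\big[(r/R)^{3/2}+r^{-2}\big],\qquad |c_r-c_{r'}|\le C\big[(r'/R)^{3/4}+r^{-1}\big]. \tag{22}
$$

Now take a pointwise limit $n_R(\xi+x)\to n(x)$. The field $n$ minimizes $E(e^{q\alpha},\cdot)$ against changes at finitely many sites. By (18) and (22), $\|\nabla n\|<\infty$. The Sobolev inequality on $\mathbb Z^4$ gives $n-n_\infty\in\ell^4$ for some unit vector $n_\infty$.

For $m=2$, put $r'=\rho'R$ in (22). Let $R\to\infty$, then $r\to\infty$ and $\rho'\to0$. With (20), this shows $n_\infty\perp q$.

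Let $\zeta_r$ be a cutoff between $B_r$ and $B_{2r}$. Compare $n$ with the normalization of $n_\infty+(1-\zeta_r)(n-n_\infty)$. The Dirichlet sum of this competitor is bounded by
$$C\sum_{l\notin B_r}|\nabla n|^2+C\Big(\sum_{x\notin B_{r-1}}|n-n_\infty|^4\Big)^{1/2},$$
which tends to zero. Therefore $E(e^{q\alpha},n)\le E(e^{q\alpha},n_\infty)$. By Proposition 1, $n=n_\infty$, up to signs if $m=3$.

In the direct gauge, the real parts of the gauge-fixed links thus converge to $\cos\alpha_l$, up to a $Z_2$ gauge transformation. The six plaquettes around $l_0$ are vortex plaquettes for large $R$. This is the desired contradiction.

### 4.5 The Abelian stage of the indirect gauge

Since $n=n_\infty\perp q$, the diagonal parts of the limiting links equal $\cos\alpha_l\ne0$ up to a U(1) transformation. The limiting phases $\gamma$ therefore have three properties:

* $\gamma$ is gauge equivalent to $\pi\delta$ modulo $2\pi$;
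* $\gamma$ minimizes $\sum\sin^2\gamma_l$ against finitely supported gauge transformations;
* $|\gamma_l|\le\pi/2$, because there are no vortices.

We show that these properties are incompatible.

**No singular plaquettes far from $l_0$.** There $d\gamma\in\{0,\pm2\pi\}$. Call a plaquette singular if $d\gamma=\pm2\pi$. All four of its links then have $\cos2\gamma=-1$. Minimality requires
$$\sum_l\cos2\gamma_l\,(\nabla_l\psi)^2\ge0$$
for every finitely supported $\psi$. We estimate this sum from above, replacing $\cos2\gamma$ by $1$ except on the singular faces named below.

Let $\psi=\pm1$ alternately at the corners of a singular plaquette, and zero elsewhere. The estimate is $-16+24=8$. Since $dd\gamma=0$, each of the four three-dimensional cubes containing the plaquette has another singular face.

* If it is a side face, two links leaving the plaquette have weight $-1$. The estimate drops by $4$.
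* If it is the opposite face, give its corners half the values of their neighbors on the original plaquette. The estimate changes by $-3-4+5=-2$.

These four modifications involve disjoint links, so the estimate is now at most zero. Finally, give one outside neighbor of a corner, in the plane of the plaquette, one eighth of the corner's value. This lowers the estimate by $1/8$, contradicting minimality.

**Finite energy.** We now know that $d\gamma=0$ outside a finite cube, whose complement is simply connected. Thus $\gamma=d\chi+\gamma_0$, with $\chi$ real and $\gamma_0$ finitely supported.

Because $e^{2i\gamma}$ is a pure gauge, $\sin\gamma$ can be made zero throughout $B_r$ at the cost of its boundary links. Hence $\sum_{B_r}\gamma^2\le Cr^3$. The mean square oscillation of $\chi$, which we again call $\Phi$, satisfies $\Phi(r)\le Cr$.

Inequality (18) holds for $\chi$ with $\kappa$ replaced by a constant. The competitor is $\chi-\zeta(\chi-c)$, and no projection is needed. Stationarity reads
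$$\Delta\chi=d^*\big(\gamma-\tfrac12\sin2\gamma-\gamma_0\big),\qquad |\gamma-\tfrac12\sin2\gamma|\le C\gamma^2 .$$
In the blow-up argument of Sect. 4.4 the error is now $O(\sqrt\Phi/r+r^{-3}\Phi^{-1/2})$. It vanishes whenever $r\to\infty$ and $r^2\Phi\to\infty$. Therefore
$$\Phi(\tau r)\le\tau^{3/2}\Phi(r)+C/r^2$$
for all large $r$. Iterating from $\tau^{-k}r$ and using $\Phi\le Cr$, we obtain $\Phi(r)\le C/r^2$ as $k\to\infty$. By (18), $\|\nabla\chi\|<\infty$.

**Conclusion.** Write $e^{2i\gamma_{xy}}=\bar z_xz_y$ with $|z|=1$. The field $z$ has finite Dirichlet sum, and its energy is $\frac14\|\nabla z\|^2$. The cutoff comparison of Sect. 4.4 shows that this energy is zero. Hence $\gamma=0$. But $d\gamma=\pi$ modulo $2\pi$ on the plaquettes around $l_0$. This contradiction completes the proof of Proposition 2. ∎

### 4.6 Probability of a vortex

We can now prove Theorem 1. Fix $R$ from Proposition 2; it does not depend on $\beta$ or $L$. By fact (a), with probability at least $1/2$ the exterior of $B_R$ is gauge equivalent to one covered by that proposition.

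For each such exterior, a set of interior configurations of fixed Haar measure $v_R>0$ forces a vortex. Discard those in which some plaquette of $B_R$ has $1-{\rm Re}\,U_p<\epsilon'$. For $\epsilon'$ small enough, at least half of the measure remains.

By fact (b), the probability that every optimal copy has in $B_R$ a vortex plaquette with action at least $\epsilon'$ is no less than $\frac14v_Re^{-5.3495\beta}$. Averaging over translates of the cube bounds both $\theta$ and $P_{vort}$ from below by a constant times $e^{-5.3495\beta}$. For large $\beta$ this gives (3). ∎

## 5. Constraints on the match

### 5.1 Gluon condensate

In [2] the contribution of the branes to the condensate is proportional to $\theta\,\Delta S/a^4$, and the match requires $\theta\,\Delta S\sim(a\Lambda)^2$. Suppose $\Delta S$ stays bounded away from zero, as in (1). Then (2) and (3) give, for small $a$,
$$
\langle(G^a_{\mu\nu})^2\rangle_{vort}\ \ge\ \frac{\Lambda^2}{a^2}\,(a\Lambda)^{-0.012}. \tag{23}
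$$
This is parametrically larger than the renormalon term. For the unsubtracted action on the vortex plaquettes, $P_{vort}/a^4$, the same bound holds with no assumption on $\Delta S$.

### 5.2 Heavy quark potential

The vortex estimate of the linear term in [2] assumes independent piercings. It gives a slope $\sigma$ with $\sigma a^2=-\ln(1-2\theta)\ge2\theta$. By Theorem 1, $\sigma/\Lambda^2$ diverges. Independent piercing down to the lattice spacing therefore cannot produce a finite slope in the continuum limit.

### 5.3 Dependence on the lattice action

The position of a renormalon is fixed by the first coefficient of the beta function and is common to all lattice actions. By Theorem 2, a center-covariant projection can have $\theta=O((a\Lambda)^2)$ only if
$$
f(0)\ge\pi^2/11=0.897\ldots \tag{24}
$$
This is a condition on plaquettes far from the identity, which the continuum action does not determine.

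For example, the fundamental–adjoint actions
$$f(t)=(1-x)(1-t)+\tfrac x2(1-t^2),\qquad 0\le x<1,$$
violate (24) for $x\ge0.206$. At $x=1/2$ we get $\theta\ge(a\Lambda)^{1.68}$. With $f=(1-e^{-K(1-t)})/K$ and $K$ large, the exponent in (5) is arbitrarily small. No center-covariant choice of gauge or Gribov copy can repair this.

### 5.4 Reservations

Our results are lower bounds, and the true exponent for the Wilson action remains unknown. The proof of Theorem 1 gives no value for $\beta_0$. The guaranteed growth factor $e^{0.033\beta}$ changes by less than one percent over the range $2.35\le\beta\le2.6$ of [1], so there is no conflict with those data.

Theorem 1 concerns global maxima, whereas simulations find local ones. For the latter we have only Theorem 2.

Both theorems count all vortex plaquettes, as does the match proposed in [2]. They leave open the scaling of the percolating cluster alone, which was studied numerically in [16]. We have proved nothing about the monopole density.

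## 6. Conclusions

We have shown that the total area of center vortices does not scale in physical units as $a\to0$, for the Wilson action at the global maximum of either maximal center gauge. A dislocation with action below $5.35$ outweighs the renormalon factor, whose coefficient is $6\pi^2/11$. For general actions, the renormalon power requires the non-universal condition (24), whatever center-covariant projection is used.

The identification of the full set of branes with the ultraviolet renormalon can thus be an approximation on available lattices, but it is not their asymptotic behavior. A continuum match would need a definition of the branes that leaves out the dislocations.

## References

1. F. V. Gubarev, A. V. Kovalenko, M. I. Polikarpov, S. N. Syritsyn, V. I. Zakharov, hep-lat/0212003.
2. V. I. Zakharov, *Non-perturbative match of ultraviolet renormalon*, hep-ph/0309178.
3. K. Langfeld, H. Reinhardt, O. Tennert, hep-lat/9710068.
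4. L. Del Debbio, M. Faber, J. Giedt, J. Greensite, Š. Olejník, hep-lat/9801027; R. Bertle, M. Faber, J. Greensite, Š. Olejník, hep-lat/0010058.
5. K. Langfeld, H. Reinhardt, A. Schäfke, hep-lat/0101010.
6. S. Narison, V. I. Zakharov, arXiv:0906.4312.
7. G. S. Bali, C. Bauer, A. Pineda, arXiv:1403.6477.
8. M. Engelhardt, H. Reinhardt, hep-th/9907139; M. Faber, J. Greensite, Š. Olejník, hep-lat/0103030 and hep-lat/0106017.
9. M. Lüscher, Nucl. Phys. B200 (1982) 61; D. J. R. Pugh, M. Teper, Phys. Lett. B224 (1989) 159; M. Göckeler et al., Phys. Lett. B233 (1989) 192.
10. M. Faber, J. Greensite, Š. Olejník, D. Yamada, hep-lat/9910033.
11. M. Lüscher, P. Weisz, Nucl. Phys. B445 (1995) 429; S. Capitani, Phys. Rep. 382 (2003) 113. In terms of the standard constants $Z_0=0.15493339$ and $Z_1=0.10778131$, one has $G_0=Z_0$ and $G_{11}=Z_0+Z_1-1/4$.
12. J.-B. Baillon, R. Cominetti, J. Vaisman, arXiv:0806.2350, Theorem 1 and Remark 1.
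13. R. Schoen, K. Uhlenbeck, J. Diff. Geom. 17 (1982) 307; R. Hardt, D. Kinderlehrer, F.-H. Lin, Commun. Math. Phys. 105 (1986) 547; R. Hardt, F.-H. Lin, Commun. Pure Appl. Math. 40 (1987) 555.
14. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press (1983), Ch. V.
15. R. R. Phelps, *Convex Functions, Monotone Operators and Differentiability*, Lecture Notes in Mathematics 1364, Ch. 1.
16. A. V. Kovalenko, M. I. Polikarpov, S. N. Syritsyn, V. I. Zakharov, hep-lat/0402017.
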